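\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\glmn}{\gl_{m|n}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uz}{\underline{\boldsymbol z}}
\newcommand{\ut}{\underline{\boldsymbol t}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uV}{\underline{V}}
\newcommand{\Xl}{\boldsymbol{X}_{\!\ell}}
\newcommand{\Bmn}{\mathfrak{B}_{m|n}(\uz)}
\newcommand{\pz}{\partial_z}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
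\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cdet}{cdet}

\begin{document}

\title[Cyclicity for the Gaudin algebra of $\glmn$]
{A direct proof of cyclicity for the Gaudin algebra of the general linear Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uL$ be a tensor product of irreducible polynomial $\glmn$-modules, placed at pairwise distinct points $z_1,\ldots,z_\ell$. Cheong and Lam proved that the Gaudin algebra acts cyclically on the singular space of $\uL$, that its image there is a Frobenius algebra, and that the spectrum is simple for generic points. We give a short proof of these results, using Schur--Sergeev duality and the defining relations of the rational Cherednik algebra. The corresponding theorem for $\gl_m$ is not assumed, and is obtained as the case $n=0$.
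\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonians of the quantum spin chain discovered by Gaudin \cite{G} belong to a large commutative algebra, known as the Gaudin algebra or the Bethe algebra. A basic question is whether this algebra acts cyclically on the singular vectors of a tensor product of irreducible modules. For $\gl_m$, the question was answered by Mukhin, Tarasov, and Varchenko \cite{MTV1} by means of the Bethe ansatz and Schubert calculus. Rybnikov \cite{Ry} treated all semisimple Lie algebras, building on the Feigin--Frenkel center and on the study of opers in \cite{FFR}.

For the Lie superalgebra $\glmn$, Molev and Ragoucy \cite{MR} obtained commuting Hamiltonians from a Berezinian. They generate the Gaudin algebra $\Bmn$, where $\uz$ lies in the set $\Xl$ of $\ell$-tuples of pairwise distinct complex numbers. Let $\uL$ be a tensor product of $\ell$ irreducible polynomial $\glmn$-modules, and write $\Bmn_{\uL^\sing}$ for the image of $\Bmn$ in the endomorphism algebra of the singular space $\uL^\sing$. The following two theorems are the main results of Cheong and Lam \cite{ChL}.

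\begin{thm}[Theorem~\ref{cyc}]\label{main1}
For every $\uz\in\Xl$, the $\Bmn$-module $\uL^\sing$ is cyclic and the algebra $\Bmn_{\uL^\sing}$ is Frobenius.
\end{thm}

\begin{thm}[Theorem~\ref{diag}]\label{main2}
For generic $\uz\in\Xl$, and also for every real $\uz\in\Xl$, the algebra $\Bmn_{\uL^\sing}$ is diagonalizable and has simple spectrum.
\end{thm}

In \cite{ChL}, odd reflections, truncation functors and factorizations of Berezinians carry the problem from $\glmn$ to $\gl_{m+r|n}$ and then to $\gl_{m+r}$, where Rybnikov's theorem is applied. The recent extension to unitarizable modules \cite{CCL} rests in turn on \cite{ChL}.

The proof given here needs neither this reduction nor the theorem for Lie algebras. We first write the Berezinian in terms of the symmetric group (Proposition~\ref{Ber}). The formula shows that $\uL^\sing$ is a tensor product $\nabla\otimes_H\Delta$ of two Verma modules over the rational Cherednik algebra $H$, and that $\Bmn$ acts as a central subalgebra $Z\subseteq H$. If $e$ denotes the symmetrizer, then $eHe=Ze$ (Proposition~\ref{center}). A trace argument shows that $\nabla$ and $\Delta$ are generated by vectors $v'$ and $v$ fixed by $e$ (Proposition~\ref{Verma}). Cyclicity is then the identity
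$$
\nabla\otimes_H\Delta=v'\otimes eHe\,v=Z\,(v'\otimes v).
$$
All three propositions are proved in full. We quote only Schur--Sergeev duality, the supertrace expansion of the Berezinian, the PBW theorem for $H$, and Weyl's theorem on multisymmetric polynomials.

Several ingredients have earlier sources. For $n=0$, Proposition~\ref{Ber} is \cite[Theorem~3.2]{MTV3}; see \cite{HM} for a related super Capelli identity and \cite{FRU} for the interpolation of Gaudin Hamiltonians in the rank. Proposition~\ref{center} and the link between $Z$ and the Gaudin algebra of $\gl_m$ come from \cite{MTV2}, while the Satake isomorphism and the trace argument go back to Etingof and Ginzburg \cite{EG,E}. The closest precedent for Proposition~\ref{Verma} is the work of Bellamy \cite{Be1}, who obtained cyclicity of the spherical parts of Verma modules from projective covers and completions. He also related pairs of Verma modules to intersections of Schubert cells \cite{Be2}. Our contribution is the super formula, an elementary construction of the invariant generators, and the resulting route to Theorems~\ref{main1} and~\ref{main2}.

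Section~\ref{Pre} collects the background. Section~\ref{GM} describes the action of $\Bmn$ through the symmetric group, and Section~\ref{Main} proves the two theorems. In Section~\ref{Fuchs}, we recover the description of the eigenvectors by Fuchsian differential operators.

\medskip
\noindent{\bf Notations.} The ground field is $\C$, algebras are unital, and tensor products of superspaces obey the sign rule. The integers $m,\ell\ge1$ and $n\ge0$ are fixed. We put $[N]=\{1,\ldots,N\}$. Rational functions are expanded at infinity.

\section{Preliminaries}\label{Pre}

\subsection{The symmetric group and polynomial modules}

For a finite set $I$, let $\fS_I$ be its symmetric group, let $s_{ij}$ be the transposition of $i$ and $j$, and let $a_I=\sum_{\si\in\fS_I}\sgn(\si)\,\si$, with $a_\emptyset=1$. For $c\notin I$, coset decomposition gives
\begin{equation}\label{coset}
a_{I\cup\{c\}}=\Big(1-\sum_{i\in I}s_{ci}\Big)a_I=a_I\Big(1-\sum_{i\in I}s_{ci}\Big).
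\end{equation}
We write $\fS_N=\fS_{[N]}$ and denote by $S^\la$ its irreducible module labeled by a partition $\la$ of $N$.

Let $V=\C^{m|n}$. The matrix units $E_{pq}$, for $p,q\in[m+n]$, span $\glmn$. We set $\bar p=0$ for $p\le m$ and $\bar p=1$ otherwise. The singular space $M^\sing$ of a $\glmn$-module $M$ is the common kernel of the $E_{pq}$ with $p<q$. The group $\fS_N$ acts on $V^{\otimes N}$, a transposition acting on its two factors by
\begin{equation}\label{flip}
\sum_{p,q}(-1)^{\bar p}E_{qp}\otimes E_{pq}.
\end{equation}

The irreducible polynomial $\glmn$-modules are highest weight modules $L_{m|n}(\la)$, labeled by the $(m|n)$-hook partitions, that is, by the partitions with $\la_{m+1}\le n$. We denote the highest weight of $L_{m|n}(\la)$ by $\bar\la$. Schur--Sergeev duality (\cite{Se,BR}; see \cite[Chapter~3]{CW}) states that
\begin{equation}\label{SS}
V^{\otimes N}\cong\bigoplus_\la L_{m|n}(\la)\otimes S^\la,
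\end{equation}
where $\la$ runs over the $(m|n)$-hook partitions of $N$. Each $L_{m|n}(\la)^\sing$ is a line. Hence
$$
W:=(V^{\otimes N})^\sing\cong\bigoplus_\la S^\la
$$
is a multiplicity-free $\fS_N$-module.

\subsection{The rational Cherednik algebra}

Let $H$ be the algebra generated by $\fS_N$ and two polynomial algebras $\C[x]=\C[x_1,\ldots,x_N]$ and $\C[y]=\C[y_1,\ldots,y_N]$, subject to
$$
\si x_i=x_{\si(i)}\si,\qquad \si y_i=y_{\si(i)}\si,\qquad
[x_i,y_j]=s_{ij}\quad(i\ne j),\qquad [x_i,y_i]=-\sum_{j\ne i}s_{ij}.
$$
By the PBW theorem \cite[Theorem~1.3]{EG}, multiplication identifies $\C[x]\otimes\C\fS_N\otimes\C[y]$ with $H$, and the same holds with $x$ and $y$ interchanged. The relations show that $H$ has two anti-automorphisms, both sending $\si$ to $\si^{-1}$:
$$
\omega:\ x_i\mapsto y_i,\ \ y_i\mapsto x_i,\qquad\qquad
\omega':\ x_i\mapsto x_i,\ \ y_i\mapsto -y_i .
$$
Let $e=\frac1{N!}\sum_{\si\in\fS_N}\si$.

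\section{The Gaudin model of $\glmn$}\label{GM}

\subsection{The Gaudin algebra}

For $\uz\in\Xl$, put $E_{pq}(z)=\sum_{i=1}^\ell E_{pq}^{(i)}/(z-z_i)$, where the superscript indicates a tensor factor of $U(\glmn)^{\otimes\ell}$. Let $\cL$ be the Manin matrix with entries
$$
\cL_{pq}=\delta_{pq}\pz-(-1)^{\bar p}E_{pq}(z).
$$
The Gaudin algebra $\Bmn$ is the subalgebra of $U(\glmn)^{\otimes\ell}$ generated by the coefficients of the series $b_{kj}(z)$ in
$$
\Ber(1+u\cL)=\sum_{k\ge0}\sum_{j=0}^k b_{kj}(z)\,\pz^{k-j}u^k
$$
(see \cite[Section~3.2]{ChL}). We use the Berezinian through the following expansion, valid for every Manin matrix \cite[Section~1.2]{MR}:
\begin{equation}\label{MRexp}
\Ber(1+u\cL)=\sum_{k\ge0}\frac{u^k}{k!}\,\str_K\big(a_K\,\cL_{c_1}\cdots\cL_{c_k}\big),
\qquad
\cL_c=\sum_{p,q}(-1)^{\bar p\bar q+\bar q}E_{pq}^{(c)}\otimes\cL_{pq}.
\end{equation}
Here $K=\{c_1,\ldots,c_k\}$ labels $k$ auxiliary copies of $\End(V)$, and $\str_K$ is the supertrace over these copies.

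\subsection{Tensor products of polynomial modules}\label{tensor}

Let $\uL=L_{m|n}(\mu^{1})\otimes\cdots\otimes L_{m|n}(\mu^{\ell})$, where $\mu^i$ is an $(m|n)$-hook partition of $N_i$. Let $N=N_1+\cdots+N_\ell$. We assume $N\ge1$, since otherwise $\uL$ is trivial. Define
$$
\ut=(t_1,\ldots,t_N)=(\underbrace{z_1,\ldots,z_1}_{N_1},\ldots,\underbrace{z_\ell,\ldots,z_\ell}_{N_\ell}).
$$
As the $z_i$ are distinct, the stabilizer of $\ut$ in $\fS_N$ is $\Gamma=\fS_{N_1}\times\cdots\times\fS_{N_\ell}$.

Let $\ep\in\mathbb{Q}\Gamma$ be the product of idempotent Young symmetrizers of shapes $\mu^1,\ldots,\mu^\ell$. Then $\ep\,\C\Gamma$ is an irreducible right $\Gamma$-module. By \eqref{SS}, $\uL$ is isomorphic to the $U(\glmn)^{\otimes\ell}$-submodule $\ep V^{\otimes N}$ of $V^{\otimes N_1}\otimes\cdots\otimes V^{\otimes N_\ell}$. Therefore
\begin{equation}\label{mult}
\uL^\sing\cong\ep W\cong\ep\,\C\Gamma\otimes_{\C\Gamma}W .
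\end{equation}
For $j\ge0$, let
\begin{equation}\label{beta}
\beta_j(z)=(-1)^j\sum_{I\subseteq[N],\ |I|=j}\ \frac{a_I}{\prod_{i\in I}(z-t_i)} .
\end{equation}
The coefficients of $\beta_j(z)$ lie in $\C\fS_N$ and commute with $\Gamma$.

\begin{prop}\label{Ber}
On $V^{\otimes N}$, we have
$$
\Ber(1+u\cL)=\sum_{j=0}^N\beta_j(z)\,u^j\,(1+u\pz)^{m-n-j}.
$$
In particular, $b_{jj}(z)$ acts as $\beta_j(z)$, and $\Bmn_{\uL^\sing}$ is generated by the coefficients of the $\beta_j(z)$ acting on $\ep W$.
\end{prop}

\begin{proof}
The supertransposition $E_{pq}\mapsto(-1)^{\bar p\bar q+\bar q}E_{qp}$ is a super anti-automorphism of $\End(V)$. It preserves the supertrace and, applied to both factors, fixes \eqref{flip}. Applying it to all the auxiliary copies in \eqref{MRexp}, we get
$$
\str_K(a_K\,\cL_{c_1}\cdots\cL_{c_k})=\str_K(D_{c_1}\cdots D_{c_k}\,a_K),
\qquad D_c:=\pz-\sum_{i=1}^N\frac{s_{ci}}{z-t_i}.
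$$
For $J\subseteq K$ and an injection $f:J\to[N]$, put $s_f=\prod_{b\in J}s_{b,f(b)}$, a product of disjoint transpositions. We claim that
\begin{equation}\label{expand}
D_{c_1}\cdots D_{c_k}\,a_K=\sum_{J,f}\frac{(-1)^{|J|}\,s_f\,a_K}{\prod_{i\in f(J)}(z-t_i)}\ \pz^{k-|J|}.
\end{equation}
Apply the factors $D_c$ one at a time. When $D_c$ meets a term $T$ of this shape with $c\notin J$, it raises the power of $\pz$, extends $f$ injectively to $c$ in all possible ways, and produces the additional terms
$$
-\sum_{i\in f(J)}\frac{1+s_{ci}}{z-t_i}\,T .
$$
These vanish, because $s_{ci}s_fa_K=s_fs_{cb}a_K=-s_fa_K$ if $i=f(b)$. This proves \eqref{expand}.

We have $\str_c(1)=m-n$ and $\str_c(s_{cb})=1$. By \eqref{coset}, it follows that $\str_c(a_{J\cup\{c\}})=(m-n-|J|)\,a_J$ for $c\notin J$. Also $s_fa_J=a_{f(J)}s_f$ and $\str_J(s_f)=1$. Tracing out first $K\setminus J$ and then $J$, we find, with $j=|J|$,
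$$
\str_K(s_fa_K)=(k-j)!\binom{m-n-j}{k-j}a_{f(J)}.
$$
A given $j$-element subset of $[N]$ equals $f(J)$ for exactly $k!/(k-j)!$ pairs $(J,f)$. Hence the coefficient of $u^k$ in \eqref{MRexp} is $\sum_{j\le k}\binom{m-n-j}{k-j}\beta_j(z)\pz^{k-j}$, as required.
\end{proof}

\section{Main results}\label{Main}

We first prove two facts about $H$, and then deduce the main theorems from them.

\subsection{Central elements}

Let $Z$ be the subalgebra of $H$ generated by the coefficients of the following series in $z^{-1}$ and $\zeta^{-1}$:
$$
\Psi(z,\zeta)=\sum_{I\subseteq[N]}(-1)^{|I|}\prod_{i\in I}(z-x_i)^{-1}\cdot a_I\cdot\prod_{i\in I}(\zeta-y_i)^{-1}.
$$

\begin{prop}[cf.\ \cite{EG,MTV2}]\label{center}
The algebra $Z$ and the symmetric polynomials in $y_1,\ldots,y_N$ are central in $H$. Moreover, $eHe=Ze$.
\end{prop}

\begin{proof}
Write $x_T=\prod_{i\in T}x_i$ and $y_T=\prod_{i\in T}y_i$. We first show that
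$$
C:=\sum_{T\subseteq[N]}(-1)^{|T|}x_T\,a_{[N]\setminus T}\,y_T
$$
is central. It commutes with $\fS_N$ and is fixed by $\omega$, so it suffices to check that $[x_1,C]=0$. For $T\subseteq\{2,\ldots,N\}$, let $K=\{2,\ldots,N\}\setminus T$. The relations of $H$ give
$$
[x_1,y_T]=\sum_{j\in T}s_{1j}\,y_{T\setminus\{j\}},\qquad
[x_1,y_1y_T]=-\sum_{j\in K}s_{1j}\,y_T .
$$
Thus $[x_1,C]=\sum_{T\subseteq\{2,\ldots,N\}}(-1)^{|T|}x_TR_Ty_T$, where
$$
R_T=[x_1,a_{K\cup\{1\}}]-\sum_{j\in K}x_j\,a_{(K\cup\{1\})\setminus\{j\}}\,s_{1j}+x_1a_K\sum_{j\in K}s_{1j}.
$$
The three terms come from the summands of $C$ indexed by $T$, $T\cup\{j\}$ and $T\cup\{1\}$. Using \eqref{coset} in the first and the third, we obtain
$$
R_T=\sum_{j\in K}\big((x_j-x_1)-x_j+x_1\big)s_{1j}a_K=0 .
$$

For any $z,\zeta\in\C$, the substitution $x_i\mapsto z-x_i$, $y_i\mapsto\zeta-y_i$ is an automorphism of $H$. The image $C(z,\zeta)$ of $C$ is therefore a polynomial in $z,\zeta$ with central coefficients. Its coefficients at $\zeta^N$ and at $z^N$ are $(-1)^N\prod_i(z-x_i)$ and $(-1)^N\prod_i(\zeta-y_i)$. So the symmetric polynomials in $x$ and those in $y$ are central, and so are the coefficients of
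$$
\Psi(z,\zeta)=(-1)^N\prod_{i=1}^N(z-x_i)^{-1}\cdot C(z,\zeta)\cdot\prod_{i=1}^N(\zeta-y_i)^{-1}.
$$

Filter $H$ by total degree in $x$ and $y$. The associated graded algebra of $eHe$ is $\C[x,y]^{\fS_N}e$, where the variables now commute. The coefficient of $z^{-a-1}\zeta^{-b-1}$ in $\Psi$ is $-\sum_ix_i^ay_i^b$ plus terms of lower degree. By Weyl's theorem \cite[Chapter~II]{W}, these power sums generate $\C[x,y]^{\fS_N}$. Induction on the degree gives $eHe=Ze$.
\end{proof}

\subsection{Verma modules}

In this subsection, $\ut$ is any point of $\C^N$ and $\Gamma\subseteq\fS_N$ is its stabilizer. For a finite-dimensional $\Gamma$-module $U$, on which we let $x_i$ act as $t_i$, define
$$
\Delta(\ut,U)=H\otimes_{\C[x]\rtimes\Gamma}U=\bigoplus_{\si\in\fS_N/\Gamma}\C[y]\otimes\si U .
$$

\begin{prop}\label{Verma}
If $U$ is multiplicity-free, then $\Delta(\ut,U)$ is generated by one $\fS_N$-invariant vector.
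\end{prop}

\begin{proof}
\emph{Step 1: a graded space.}
Let $F_d\subseteq\Delta(\ut,U)$ consist of the elements of degree at most $d$ in $y$. It is finite-dimensional and stable under $\C[x]$ and $\fS_N$. On the summand $\C[y]_d\otimes\si U$ of $F_d/F_{d-1}$, the algebra $\C[x]$ acts by evaluation at $\si\ut$, and these points are distinct for distinct cosets $\si\Gamma$.

Let $\pi$ be the projection of $\Delta(\ut,U)$ onto the generalized eigenspace of $\C[x]$ at $\ut$, along the other generalized eigenspaces. It commutes with $\C[x]$ and $\Gamma$. On each $F_d$ it is given by a polynomial in $x$, so it preserves every $H$-submodule. We have $\pi F_0=U$ and
$$
G:=\bigoplus_{d\ge0}\pi F_d/\pi F_{d-1}=\C[y]\otimes U .
$$
The operators $x_i-t_i$ and $\pi y_i$ induce operators $\xi_i$ and $\eta_i$ on $G$, of degrees $-1$ and $1$, and $\eta_i$ is multiplication by $y_i$. Since $[x_i-t_i,\pi y_j]=\pi s_{ij}$ for $i\ne j$, we have
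\begin{equation}\label{gr}
[\xi_i,\eta_j]=s_{ij}\quad\text{if } s_{ij}\in\Gamma,\qquad\qquad
\tau\xi_i=\xi_{\tau(i)}\tau\quad\text{for }\tau\in\Gamma .
\end{equation}
Let $A$ be the graded algebra of operators on $G$ generated by the $\xi_i$, the $\eta_i$ and $\Gamma$.

\emph{Step 2: the submodule $AG^\Gamma$ contains $G_0=U$.}
Let $\mathfrak a\subseteq\C[y]$ be the ideal generated by the homogeneous $\fS_N$-symmetric polynomials of positive degree. These are central in $H$, so $\mathfrak aG$ is an $A$-submodule. The $A$-module
$$
Q=G/(AG^\Gamma+\mathfrak aG)
$$
is finite-dimensional, and $Q^\Gamma=0$ by construction. Given $1\ne\si\in\Gamma$, choose $i$ with $j:=\si(i)\ne i$. Then $s_{ij}\in\Gamma$, and $\tau:=s_{ij}\si$ fixes $i$. By \eqref{gr},
$$
\si=s_{ij}\tau=[\xi_i,\eta_j\tau],
$$
so $\si$ has trace zero on $Q$. Hence $\dim Q=|\Gamma|\dim Q^\Gamma=0$. Since $\mathfrak aG$ lies in positive degrees, the claim follows.

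\emph{Step 3: the generator.}
Write $U=U_1\oplus\cdots\oplus U_r$ with the $U_k$ irreducible. All of the above constructions respect this decomposition. By Step~2, for each $k$ there are a $\Gamma$-invariant vector $g_k\in\C[y]_{d_k}\otimes U_k$ and an element $\phi_k\in A$ of degree $-d_k$ with $\phi_kg_k\ne0$. Number the summands so that $d_1\le\cdots\le d_r$.

Lift $g_k$ to a $\Gamma$-invariant vector $v_k\in\pi F_{d_k}\cap\Delta(\ut,U_k)$. Lift $\phi_k$ to the corresponding homogeneous expression $\tilde\phi_k$ in the operators $x_i-t_i$, $\pi y_i$ and $\Gamma$. It preserves $H$-submodules and maps $\pi F_{d_k}$ into $\pi F_0=U$.

Let $v=v_1+\cdots+v_r\in\pi F_{d_r}$. The vector $\tilde\phi_rv$ lies in $Hv\cap U$, and its component in $U_r$ is $\phi_rg_r\ne0$. As $U$ is multiplicity-free, $Hv$ contains $U_r$. It then contains $\Delta(\ut,U_r)$, and hence $v-v_r$. Repeating the argument with $v-v_r$, and so on, we get $Hv=\Delta(\ut,U)$.

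Finally, $\pi\si v$ equals $v$ for $\si\in\Gamma$ and $0$ otherwise. Thus $\pi ev=\frac{|\Gamma|}{N!}\,v$, and $ev$ is an invariant generator.
\end{proof}

\subsection{Proofs of the main results}

We return to the notation of Section~\ref{tensor}. Recall that a finite-dimensional commutative algebra is \emph{Frobenius} if it carries a nondegenerate symmetric bilinear form satisfying $(ab,c)=(a,bc)$.

Choose an $\fS_N$-stable real form $W_\R$ of $W$ with an invariant inner product. Each $a_I$ is self-adjoint, being unchanged by $\si\mapsto\si^{-1}$. Fix an orthonormal basis of $\ep W_\R$, and let $\langle\cdot,\cdot\rangle$ be the bilinear extension of the inner product to $\ep W\cong\uL^\sing$. These choices do not depend on $\uz$. By \eqref{beta} and Proposition~\ref{Ber}:
\begin{enumerate}[\normalfont($*$)]
\item in this basis, the coefficients of the $\beta_j(z)$, which generate $\Bmn_{\uL^\sing}$, are symmetric matrices with entries in $\R[z_1,\ldots,z_\ell]$.
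\end{enumerate}

\begin{thm}\label{cyc}
Let $\uz\in\Xl$.
\begin{enumerate}[\normalfont(i)]
\item The $\Bmn$-module $\uL^\sing$ is cyclic.
\item The algebra $\Bmn_{\uL^\sing}$ is Frobenius.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x_i$ act on $\ep\,\C\Gamma$ as $t_i$, and let $y_i$ act on $W$ as zero. Consider the right and left $H$-modules
$$
\nabla=\ep\,\C\Gamma\otimes_{\C[x]\rtimes\Gamma}H,\qquad
\Delta=H\otimes_{\C[y]\rtimes\fS_N}W=\C[x]\otimes W .
$$
By \eqref{mult},
$$
\nabla\otimes_H\Delta=\ep\,\C\Gamma\otimes_{\C[x]\rtimes\Gamma}(\C[x]\otimes W)=\ep\,\C\Gamma\otimes_{\C\Gamma}W\cong\uL^\sing .
$$
The central subalgebra $Z$ acts on this space. To apply $\Psi$ to $\gamma\otimes w$, where $\gamma\in\ep\,\C\Gamma$ and $w\in W$, we insert it between the two factors. Then $x_i$ becomes $t_i$ on the left and $y_i$ becomes $0$ on the right. So $\Psi(z,\zeta)$ acts as $\sum_j\beta_j(z)\zeta^{-j}$. By Proposition~\ref{Ber}, the image of $Z$ in $\End(\uL^\sing)$ is exactly $\Bmn_{\uL^\sing}$. In particular, the latter is commutative.

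Twisting by $\omega'$ turns $\nabla$ into a module $\Delta(\ut,U)$ with $U$ irreducible. Twisting by the automorphism $\omega\omega'$ turns $\Delta$ into $\Delta(0,W)$, and $W$ is multiplicity-free. Proposition~\ref{Verma} therefore provides vectors $v'=v'e$ and $v=ev$ with $\nabla=v'H$ and $\Delta=Hv$. By Proposition~\ref{center},
$$
\nabla\otimes_H\Delta=v'\otimes Hv=v'\otimes eHe\,v=Z\,(v'\otimes v).
$$
This proves (i).

For (ii), we argue as in \cite[Lemma~2.7]{Lu}. Let $w$ be a cyclic vector. By commutativity, $b\mapsto bw$ is a bijection from $\Bmn_{\uL^\sing}$ to $\uL^\sing$. By ($*$) and commutativity, every element of $\Bmn_{\uL^\sing}$ is self-adjoint for $\langle\cdot,\cdot\rangle$. Hence $(a,b):=\langle aw,bw\rangle$ is nondegenerate and symmetric, and $(ab,c)=(a,bc)$.
\end{proof}

\begin{cor}\label{max}
For $\uz\in\Xl$, the algebra $\Bmn_{\uL^\sing}$ has dimension $\dim\uL^\sing$ and is maximal commutative in $\End(\uL^\sing)$. Each of its maximal ideals annihilates exactly one line in $\uL^\sing$, and its generalized eigenspaces are cyclic modules.
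\end{cor}

\begin{proof}
The space $\uL^\sing$ is the regular module, which gives the first assertion. The subspace annihilated by a maximal ideal $\mathfrak m$ is the orthogonal complement of the hyperplane $\mathfrak m\uL^\sing$. A generalized eigenspace is a direct summand, and hence a quotient, of a cyclic module.
\end{proof}

\begin{thm}\label{diag}
There is a Zariski open subset of $\Xl$, containing $\Xl\cap\R^\ell$, on which $\Bmn_{\uL^\sing}$ is diagonalizable with one-dimensional eigenspaces.
\end{thm}

\begin{proof}
Let $\uz^0\in\Xl\cap\R^\ell$. At $\uz^0$, the generators in ($*$) are commuting real symmetric matrices, so they are simultaneously diagonalizable. Their common eigenspaces are lines by Corollary~\ref{max}. Hence some finite linear combination $h(\uz)$ of the generators, with constant coefficients, has distinct eigenvalues at $\uz^0$. The discriminant of its characteristic polynomial is a polynomial in $\uz$ that is nonzero at $\uz^0$. Wherever it is nonzero, the eigenlines of $h(\uz)$ diagonalize $\Bmn_{\uL^\sing}$ and carry distinct characters. The union of these open sets over all $\uz^0$ has the required property.
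\end{proof}

\section{Fuchsian differential operators and the Bethe ansatz}\label{Fuchs}

We now recover the description of the spectrum in \cite[Section~5]{ChL}. Like that paper, we use the correspondence of \cite{MTV1} for this purpose. It plays no part in the preceding sections.

Let $\la$ be an $(m|n)$-hook partition of $N$, and choose $r$ at least as large as the lengths of $\la,\mu^1,\ldots,\mu^\ell$. Let $\uV=L_{r|0}(\mu^1)\otimes\cdots\otimes L_{r|0}(\mu^\ell)$, and let $\cL_r$ be the matrix $\cL$ for $\gl_r$. By \eqref{SS} and \eqref{mult}, the singular weight spaces satisfy
\begin{equation}\label{transfer}
\uL^\sing_{\bar\la}\cong\ep S^\la\cong\uV^\sing_\la .
\end{equation}
By Proposition~\ref{Ber}, both Gaudin algebras act on this space through the same series $\beta_j(z)$. These vanish there for $j>r$, since $a_I$ kills $(\C^r)^{\otimes N}$ when $|I|>r$. For $\gl_r$, the Berezinian is the column determinant, and its coefficient at $u^r$ gives $\cdet\cL_r=\sum_{j=0}^r\beta_j(z)\pz^{r-j}$.

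Let $\cF$ be the set of Fuchsian operators $\cD=\sum_{j=0}^rh_j(z)\pz^{r-j}$ with $h_0=1$ such that:
\begin{enumerate}[\normalfont(a)]
\item $\cD$ is nonsingular away from $z_1,\ldots,z_\ell,\infty$, and all its solutions are polynomials;
\item its exponents at $z_i$ are $\mu^i_j+r-j$, and those at $\infty$ are $-(\la_j+r-j)$, for $j\in[r]$.
\end{enumerate}
By \cite[Theorem~6.1]{MTV1}, for every $\uz\in\Xl$, taking the eigenvalue of $\cdet\cL_r$ is a bijection from the set of eigenspaces in $\uV^\sing_\la$ onto $\cF$.

\begin{thm}\label{Fuchsian}
For every $\uz\in\Xl$, the eigenlines of $\Bmn$ in $\uL^\sing_{\bar\la}$ are in bijection with $\cF$. A vector $w_\cD$ spanning the line attached to $\cD$ satisfies
\begin{equation}\label{eigen}
\Ber(1+u\cL)\,w_\cD=\sum_{j=0}^rh_j(z)\,u^j(1+u\pz)^{m-n-j}\,w_\cD .
\end{equation}
For generic or real $\uz$, the vectors $w_\cD$ form a basis of $\uL^\sing_{\bar\la}$.
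\end{thm}

\begin{proof}
Transport the eigenlines along \eqref{transfer}. Then $\beta_j(z)w_\cD=h_j(z)w_\cD$ for $j\le r$, and \eqref{eigen} follows from Proposition~\ref{Ber}. The last assertion follows from Theorem~\ref{diag}.
\end{proof}

\begin{rem}
Under the substitution $\pz\mapsto\pz+u^{-1}$ (see \cite[Section~4]{HM}), \eqref{eigen} is equivalent to the identity of pseudo-differential operators $\Ber(\cL)\,w_\cD=\cD\,\pz^{m-n-r}w_\cD$, which is the form used in \cite{ChL}. The isomorphism \eqref{transfer} likewise sends every Bethe eigenvector for $\gl_r$ to an eigenvector of $\Bmn$, with eigenvalue given by the same rule.
\end{rem}

\begin{thebibliography}{MTV3}

\bibitem[Be1]{Be1} G. Bellamy, \emph{Endomorphisms of Verma modules for rational Cherednik algebras}, Transform. Groups \textbf{19} (2014); arXiv:1312.7524.

\bibitem[Be2]{Be2} G. Bellamy, \emph{Rational Cherednik algebras and Schubert cells}, arXiv:1210.3870.

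\bibitem[BR]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[CCL]{CCL} B. Cao, W. K. Cheong and N. Lam, \emph{The Gaudin model and the super Bethe ansatz for unitarizable modules over the general linear Lie (super)algebra}, arXiv:2609.14176.

\bibitem[ChL]{ChL} W. K. Cheong and N. Lam, \emph{The Gaudin model for the general linear Lie superalgebra and the completeness of the Bethe ansatz}, arXiv:2501.00401.

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[E]{E} P. Etingof, \emph{Calogero--Moser systems and representation theory}, Zurich Lectures in Advanced Mathematics, Eur. Math. Soc., 2007.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

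\bibitem[FFR]{FFR} B. Feigin, E. Frenkel and L. Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. \textbf{155} (2010), 337--363.

\bibitem[FRU]{FRU} B. Feigin, L. Rybnikov and F. Uvarov, \emph{Gaudin model and Deligne's category}, Lett. Math. Phys. \textbf{114} (2024).

\bibitem[G]{G} M. Gaudin, \emph{Diagonalisation d'une classe d'hamiltoniens de spin}, J. Physique \textbf{37} (1976).

\bibitem[HM]{HM} C. Huang and E. Mukhin, \emph{The duality of $\gl_{m|n}$ and $\gl_k$ Gaudin models}, arXiv:1904.02753.

\bibitem[Lu]{Lu} K. Lu, \emph{Perfect integrability and Gaudin models}, SIGMA \textbf{16} (2020), 132.

\bibitem[MR]{MR} A. I. Molev and E. Ragoucy, \emph{The MacMahon Master Theorem for right quantum superalgebras and higher Sugawara operators for $\widehat{\gl}_{m|n}$}, Mosc. Math. J. \textbf{14} (2014); arXiv:0911.3447.

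\bibitem[MTV1]{MTV1} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem[MTV2]{MTV2} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bethe algebra of Gaudin model, Calogero--Moser space and Cherednik algebra}, Int. Math. Res. Not. (2014); arXiv:0906.5185.

\bibitem[MTV3]{MTV3} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bethe subalgebras of the group algebra of the symmetric group}, Transform. Groups \textbf{18} (2013); arXiv:1004.4248.

\bibitem[Ry]{Ry} L. Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture}, Int. Math. Res. Not. (2020), 8766--8785.

\bibitem[Se]{Se} A. N. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$}, Math. USSR-Sb. \textbf{51} (1985), 419--427.

\bibitem[W]{W} H. Weyl, \emph{The classical groups. Their invariants and representations}, Princeton University Press, 1939.

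\end{thebibliography}

\end{document}
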